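# Cartan Geometry and Kempf–Ness Theory without Smooth Geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diez, Futaki and Ratiu attach a Kempf–Ness function to a Hamiltonian action modeled on a Cartan bundle. They show that it is convex along smooth geodesics, and they obtain uniqueness for zeros of the momentum map that are joined by such a geodesic. In the space of Kähler metrics, this geodesic need not exist. We remove the hypothesis in two situations. The first allows an *arbitrary* invariant Kähler form on the space of complex structures, for a class of manifolds containing all compact Riemann surfaces, all submanifolds of complex tori and all compact homogeneous Kähler manifolds. The second allows an *arbitrary* compact Kähler manifold and any positive local Lagrangian. In both, we prove convexity along all finite-energy geodesics, minimality of zeros, the moment-weight inequality, and uniqueness of regular zeros up to automorphisms. An orbifold example shows that the hypothesis cannot be removed for general flat Cartan bundles.

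**Contents.** 1. Introduction. 2. Convexity on Cartan bundles. 3. Kähler geometry. 4. Orbifolds.

## 1 Introduction

In finite dimensions, much of Kempf–Ness theory follows from two facts: the Kempf–Ness function is convex along geodesics, and any two points are joined by a geodesic. Zeros of the momentum map are therefore global minima, they are unique up to the stabilizer, and their existence forces semistability. None of this depends on which invariant Kähler form is used.

Diez, Futaki and Ratiu [DFR] established the first fact in infinite dimensions, with a Cartan bundle in place of the complexified group. Their uniqueness result takes the second fact as a hypothesis; the framework of [AGG] makes a similar assumption. The principal example is Donaldson's bundle over the space of Kähler metrics [Do]. There the second fact is false, by results of Lempert–Vivas [LV] and Darvas–Lempert [DL].

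This difficulty has been overcome for particular functionals. Chen [C1] treated the K-energy when $c_1\le0$, and Berman–Berndtsson [BB] treated it in general; see also [CLP, BDL]. Later results cover the weighted K-energy [La], gravitating vortices [AGGPY] and the Kähler–Yang–Mills equations [PY]. These proofs use the explicit form of the functional. To our knowledge, no result was available for an unspecified invariant Kähler form, even on a Riemann surface.

In this paper, we obtain such a result from the Hamiltonian structure alone. Every element of the complexified stabilizer gives a lower bound for one directional derivative of the Kempf–Ness function (Proposition 2.1). In Kähler geometry, this stabilizer contains holomorphic $1$-forms as well as holomorphic vector fields. Accelerating a curve in the corresponding directions almost preserves convexity. If there are enough such directions, it also makes the geodesic equation elliptic, and we solve the resulting boundary value problem (Proposition 3.8). A second regularization works on every compact Kähler manifold and applies to local Lagrangians.

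Our main result is Theorem 3.5. Table 1 summarizes its scope.

| Underlying space | Kähler form on the orbit | Conclusion |
|---|---|---|
| Flag manifold $\times$ manifold with globally generated cotangent bundle | Arbitrary | Global convexity, minimality, moment-weight inequality, uniqueness of regular zeros (Theorem 3.5(a)) |
| Compact homogeneous Kähler manifold | Arbitrary | In addition, existence and unconditional uniqueness (Corollary 3.9) |
| Any compact Kähler manifold | Given by a positive local Lagrangian | As in the first row (Theorem 3.5(b)) |
| Elliptic curve modulo $\pm1$ | Suitably chosen | Minimality and uniqueness fail (Theorem 4.1) |

*Table 1. Kempf–Ness theory without a smooth geodesic hypothesis.*

We do not know whether the first row holds on every compact Kähler manifold. The last row shows that a proof could not rest on the Cartan axioms alone. As in the convexity theorem of [DFR], we require positivity of the form along the whole orbit, so forms that are positive only under a curvature restriction are not covered. We do not address existence of zeros outside the homogeneous case.

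## 2 Convexity on Cartan bundles

We recall the setting of [DFR, Section 2]. A Lie group $G$ acts on a connected symplectic manifold $(M,\Omega)$. The manifold carries a compatible almost complex structure $\mathbf j$, and we write $\|a\|^2=\Omega(a,\mathbf ja)$. The momentum map $J$ satisfies
$$\kappa(TJ(a),\xi)=\Omega(a,\xi\cdot m),$$
where $\kappa$ is the pairing with $\mathfrak g$.

Let $\pi:P\to B$ be a principal $G$-bundle over a simply connected base. It has a torsion-free Cartan connection $\theta$ with values in $\mathfrak g\oplus i\mathfrak m$, where $\mathfrak m\subset\mathfrak g$ is an ideal. A *model* is an equivariant map $\chi:P\to M$ such that
$$T\chi\bigl(\theta^{-1}(\xi+i\eta)\bigr)=\xi\cdot m+\mathbf j(\eta\cdot m),\qquad m=\chi(p).$$
As in [DFR], the non-equivariance cocycle of $J$ is assumed to annihilate $\mathfrak m$. Thus
$$\Sigma(\xi,\eta)=\kappa(J(m),[\xi,\eta])+\Omega(\xi\cdot m,\eta\cdot m)\tag{2.1}$$
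is independent of $m$ and vanishes if either argument lies in $\mathfrak m$. By [DFR, Section 2.4], there is a *Kempf–Ness function* $\Psi:B\to\mathbb R$ with
$$\pi^*d\Psi=-\kappa(J\circ\chi,\operatorname{Im}\theta).$$

**Proposition 2.1.**

1. *If $\theta(\dot p)=i\xi(t)$ and $m=\chi(p)$, then*
$$\frac{d^2}{dt^2}\Psi(\pi(p))=\|\xi\cdot m\|^2-\kappa(J(m),\dot\xi).$$
2. *If $\beta,\gamma\in\mathfrak g$ satisfy $\gamma\cdot m+\mathbf j(\beta\cdot m)=0$, then*
$$-\kappa(J(m),[\gamma,\beta])=\|\beta\cdot m\|^2+\Sigma(\beta,\gamma).$$

The case $\dot\xi=0$ is the convexity theorem of [DFR]. The second identity is familiar from momentum map proofs of the Calabi–Matsushima decomposition; compare [W]. We use it to select accelerations $\dot\xi$ for which the loss of convexity is bounded by a constant.

*Proof.* Differentiate $\dot\Psi=-\kappa(J(m),\xi)$, using $\dot m=\mathbf j(\xi\cdot m)$. For the second part, substitute $\gamma\cdot m=-\mathbf j(\beta\cdot m)$ in (2.1). ∎

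## 3 Kähler geometry

Let $(X,j,\omega)$ be a compact connected Kähler manifold of complex dimension $n$. Put
$$\omega_\varphi=\omega+i\partial\bar\partial\varphi=ig_{k\bar l}\,dz^k\wedge d\bar z^l,\qquad \mathcal H=\{\varphi:\omega_\varphi>0\},\qquad \mathcal K=\mathcal H/\mathbb R.$$
Let $\mu_\varphi$ be the probability measure proportional to $\omega_\varphi^n$, and write $|\partial u|_\varphi^2=g^{k\bar l}u_k\overline{u_l}$ and $\Delta_\varphi u=g^{k\bar l}u_{k\bar l}$. The Monge–Ampère energy $E$ is defined by $dE_\varphi(u)=\int u\,d\mu_\varphi$. For a closed real $1$-form $\beta$, define $Z_\beta$ by $\iota_{Z_\beta}\omega_\varphi=-\beta$.

Let $\mathcal P$ be the identity component of the space of diffeomorphisms $p$ with $p^*\omega\in\mathcal K$. Its structure group $G$ is the identity component of the symplectomorphism group. The bracket of $\mathfrak g$ is minus the bracket of vector fields, and $\mathfrak m$ consists of the Hamiltonian fields. Write tangent vectors at $p$ as $Tp\circ Z$. The fields $Z$ that occur form a $j$-invariant space. If $p^*\omega=\omega_\varphi$, the flat Cartan connection of [DFR, Section 3] is
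$$\theta(Z_\beta-jZ_{du})=p_*Z_\beta+i\,p_*Z_{du}.$$

The horizontal lift of a curve $\varphi_t$ has velocity $-\frac12jZ_{d\dot\varphi}$. In Proposition 2.1, the fields $\xi$ and $\dot\xi$ then have Hamiltonians $\frac12\dot\varphi\circ p^{-1}$ and $\frac12(\ddot\varphi-|\partial\dot\varphi|_\varphi^2)\circ p^{-1}$. Cartan geodesics are therefore represented by the smooth solutions of $\ddot\varphi=|\partial\dot\varphi|^2_\varphi$. Every smooth function $\Psi$ on $\mathcal K$ satisfies
$$\frac{d^2}{dt^2}\Psi(\varphi_t)=\operatorname{Hess}\Psi(\dot\varphi,\dot\varphi)+d\Psi\bigl(\ddot\varphi-|\partial\dot\varphi|^2_\varphi\bigr),\tag{3.1}$$
where $\operatorname{Hess}\Psi(u,u)=D^2\Psi(u,u)+d\Psi(|\partial u|^2_\varphi)$. For a Kempf–Ness function,
$$d\Psi(u)=-\tfrac12\kappa(J(m),p_*Z_{du}),\qquad \operatorname{Hess}\Psi(u,u)=\tfrac14\|p_*Z_{du}\cdot m\|^2.\tag{3.2}$$
In this section, momentum maps take values in smooth functions. That is, $d\Psi_\varphi(u)=-\int J_\varphi u\,d\mu_\varphi$, where $J_\varphi\in C^\infty(X)$ depends smoothly on $\varphi$. A *zero* is a potential with $J_\varphi=0$.

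We need some local notation. Let $\Phi(x,s)$, $s\in\mathbb C$, be a real function with $g=(\Phi_{k\bar l})>0$. For a $(1,0)$-vector $W$ on $X\times\mathbb C$, the subscript $W\bar W$ denotes evaluation of the complex Hessian on $W$. Set
$$y^k=g^{k\bar l}\Phi_{s\bar l},\qquad H=\partial_s-y,\qquad c(\Phi)=\Phi_{H\bar H}=\Phi_{s\bar s}-|y|_g^2.$$
Let $R$ be the Chern curvature of $g$, regarded as a metric on the pull-back of $TX$ to $X\times\mathbb C$. The following facts are standard.

**Lemma 3.1.** *For every $H'=\partial_s-y'$,*
$$\Phi_{H'\bar H'}=c(\Phi)+|y'-y|_g^2.\tag{3.3}$$
*Hence $c$ is concave in $\Phi$, with linearization $q\mapsto q_{H\bar H}$. Moreover, as Hermitian matrices,*
$$R(H,\bar H)_{k\bar l}\le -c(\Phi)_{k\bar l}.\tag{3.4}$$

*Proof.* Completing the square gives (3.3). For (3.4), a linear shear of the coordinates makes $y=0$ at the given point. There,
$$c(\Phi)_{k\bar l}=\Phi_{s\bar sk\bar l}-g^{a\bar b}\Phi_{sk\bar b}\Phi_{\bar sa\bar l}-g^{a\bar b}\Phi_{\bar sak}\overline{\Phi_{\bar sbl}}.$$
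The first two terms equal $-R(H,\bar H)_{k\bar l}$, and the subtracted last term is semipositive. ∎

### 3.1 Main theorem

**Definition 3.2.** A model $\chi:\mathcal P\to M$ is *holomorphic* if $T\chi(-jZ)=\mathbf jT\chi(Z)$ for all tangent vectors $Z$, and $\ker T\chi$ consists exactly of the holomorphic vector fields.

The basic example is the map $\chi(p)=p_*j$ into the space of compatible complex structures, with $\mathbf jA=-jA$, as in [DFR, Section 3]. The definition places no condition on the invariant Kähler form $\Omega$. In particular, its momentum map need not be a differential operator.

For the second class of functions, let $f$ be a smooth real function on the bundle of $k$-jets of Kähler forms. Let $\eta$ be a closed real $(1,1)$-form, and put $\underline\eta=\int\operatorname{tr}_\varphi\eta\,d\mu_\varphi$. Define
$$\Psi(\varphi)=\int_X f(j^k\omega_\varphi)\,d\mu_\varphi+E_\eta(\varphi),\qquad dE_\eta(u)=\int_Xu(\operatorname{tr}_\varphi\eta-\underline\eta)\,d\mu_\varphi.\tag{3.5}$$
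For a family $\varphi_s$ with local potentials $\Phi$, integration of $(\eta+i\partial\bar\partial f)\wedge(i\partial\bar\partial\Phi)^n$ over $X$ gives
$$\partial_s\partial_{\bar s}\Psi(\varphi_s)=\int_X\Bigl[f_{H\bar H}+\eta_{k\bar l}y^k\bar y^l+c(\Phi)\bigl(\Delta_\varphi f+\operatorname{tr}_\varphi\eta-\underline\eta\bigr)\Bigr]d\mu_\varphi.\tag{3.6}$$
The Levi form of $\Psi$ on $\mathcal P$ is computed on the families
$$\varphi_s=\varphi+su+\bar s\bar u+|s|^2|\bar\partial u|_\varphi^2,\qquad u\in C^\infty(X,\mathbb C),\tag{3.7}$$
which satisfy $c(\Phi)=0$ at $s=0$.

**Definition 3.3.** The pair $(f,\eta)$ is a *positive local Lagrangian* if $f_{H\bar H}+\eta_{k\bar l}y^k\bar y^l\ge0$ on $X\times\{0\}$ for every family (3.7).

Thus the Levi form is the integral of a nonnegative density. No growth condition is imposed on $f$. By (3.4), examples include:

- the K-energy, with $f=\log(\omega_\varphi^n/\omega^n)$ and $\eta=-\operatorname{Ric}\omega$;
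- $f=|S|^2_\varphi$ and $\eta=0$, for a holomorphic section $S$ of a tensor power of $TX$;
- $f=\log\operatorname{tr}_\omega\omega_\varphi$, with $\eta$ a large multiple of $\omega$.

At a zero $\varphi_0$, the *Calabi operator* is $\mathcal Cu=-\frac d{ds}\big|_{0}J_{\varphi_0+su}$. It represents the Hessian. Its *weak kernel* consists of the bounded measurable $v$ such that $\int v\,\mathcal Cu\,d\mu_{\varphi_0}=0$ for all smooth $u$.

**Definition 3.4.** Let $\mathfrak k$ be a Lie algebra of Hamiltonian Killing fields of $\omega_{\varphi_0}$, and let $K^c\subset\operatorname{Aut}_0(X)$ be the group generated by $\mathfrak k+j\mathfrak k$. The zero $\varphi_0$ is *regular relative to $\mathfrak k$* if $d\Psi$ is $K^c$-invariant and the weak kernel consists of Hamiltonians of elements of $\mathfrak k$.

For a holomorphic model, every zero with elliptic Calabi operator is regular relative to the algebra of all Hamiltonian Killing fields. Indeed, $\chi$ is invariant under $\operatorname{Aut}_0(X)$, the weak kernel is smooth, and (3.2) identifies it.

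We use the following known facts. Any $\varphi_0,\varphi_1\in\mathcal H$ are joined by a unique *weak geodesic* [C1]. This is the bounded $\omega$-plurisubharmonic solution of the homogeneous Monge–Ampère equation on $X$ times an annulus with these boundary values. It is $C^1$ up to the boundary, convex in $t$, and monotone in its endpoints. Its initial velocity $v(\varphi_0,\varphi_1)$ satisfies
$$v\le\varphi_1-\varphi_0,\qquad |v|\le\sup|\varphi_1-\varphi_0|,\qquad \int v\,d\mu_{\varphi_0}=E(\varphi_1)-E(\varphi_0).\tag{3.8}$$
For $1\le p<\infty$, the formula $d_p(\varphi_0,\varphi_1)=\|v\|_{L^p(\mu_{\varphi_0})}$ defines a metric on $\mathcal H$. The $d_1$-completion is the finite-energy space $\mathcal E^1$ [Da]. Weak geodesics extend to finite-energy geodesics in $\mathcal E^1$, which depend $d_1$-continuously on their endpoints [BDL].

**Theorem 3.5.** *Assume one of the following.*

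*(a) $X=Y\times F$, where $Y$ has globally generated cotangent bundle and $F$ is a flag manifold; either factor may be a point. The function $\Psi$ is the Kempf–Ness function of a holomorphic model, for an arbitrary invariant Kähler form.*

*(b) $X$ is arbitrary, and $\Psi$ is given by a positive local Lagrangian.*

*Then the following holds.*

1. *For all $\varphi_0,\varphi_1\in\mathcal H$,*
$$\Psi(\varphi_1)\ge\Psi(\varphi_0)+d\Psi_{\varphi_0}\bigl(v(\varphi_0,\varphi_1)\bigr).$$
*In particular, every zero is a global minimum.*
2. *$\Psi$ extends to a $d_1$-lower semicontinuous function $\mathcal E^1\to(-\infty,\infty]$ that is convex along all finite-energy geodesics.*
3. *For every Cartan geodesic ray $\psi_t$ and conjugate exponents $p,q$ with $p<\infty$,*
$$\lim_{t\to\infty}\frac{\Psi(\psi_t)}t\ge-\|\dot\psi_0\|_{L^p(\mu_{\psi_0})}\inf_{\varphi\in\mathcal H}\|J_\varphi\|_{L^q(\mu_\varphi)}.$$
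*In particular, an orbit containing a zero is semistable.*
4. *If $\varphi_0$ is a regular zero relative to $\mathfrak k$, then the zeros in $\mathcal K$ form the single $K^c$-orbit of $\omega_{\varphi_0}$. If moreover $\mathfrak k=0$, the Cartan model is stable.*

Following [DFR, Section 2.5], semistable and stable mean that the slope in (3) is nonnegative, respectively positive, on every nonconstant ray in $\mathcal K$. For the K-energy, these conclusions are known [BB, BDL, C2]. The proof occupies the rest of this section.

### 3.2 Regularized geodesics

We replace the geodesic equation by
$$\ddot\varphi-|\partial\dot\varphi|^2_\varphi=\varepsilon N(\varphi).\tag{3.9}$$
In case (b), we take
$$N(\varphi)=e^{-A\varphi}\,\omega^n/\omega_\varphi^n,\qquad A\ge0,\quad A\omega\ge\operatorname{Ric}\omega.\tag{3.10}$$
Without the exponential weight, this is the equation of Chen's $\varepsilon$-geodesics [C1]. A related weight appears in the truncation argument of [BB].

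In case (a), every Kähler class is a product class, since $H^1(F)=0$. By Moser's theorem, we may assume that $\omega=\omega_Y+\omega_F$, where $(F,\omega_F)$ is a coadjoint orbit of a compact semisimple group $U$. Choose a finite list of pairs $(h_a,V_a)$, $a\ge1$, consisting of:

- local primitives $h_a$ of a basis of holomorphic $1$-forms on $Y$, with $V_a=0$;
- the restrictions $h_a$ to $F$ of an orthonormal basis of linear functions on $\mathfrak u^*$, with their holomorphic $(1,0)$-gradients $V_a$.

The closed forms $\zeta_a=d(h_a+V_a\varphi)$ are globally defined, and $\zeta_a^{0,1}$ is $\omega_\varphi$-dual to $V_a$. We take
$$N(\varphi)=\sum_a\bigl(|\zeta_a^{1,0}|^2_\varphi-|\zeta_a^{0,1}|^2_\varphi\bigr).\tag{3.11}$$
This operator is $U$-equivariant. The integral $\int N(\varphi)\,d\mu_\varphi$ is cohomological, hence independent of $\varphi$.

**Lemma 3.6.** *In case (a), every complex tangent vector $W$ of $X$ satisfies*
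$$\sum_a|\zeta_a(W)|^2\ge c_0|W^{1,0}|^2_\omega,$$
*where $c_0>0$ depends on $\varphi$ only through a bound for $|d\varphi|_\omega$.*

*Proof.* Fix $x\in X$, with component $x_F\in F$. Consider the complex linear combinations $h$ of the linear functions on $F$ for which $V_h(x)=0$. The covector $d(h+V_h\varphi)(x)$ lies in $T^{*1,0}_{x_F}F$. It depends on $\varphi$ only through the $F$-component of $d\varphi(x)$. We claim that these covectors span $T^{*1,0}_{x_F}F$.

Suppose first that this component vanishes. Since $F$ is embedded in $\mathfrak u^*$, every complex covector at $x_F$ equals $dh(x_F)$ for some $h$. If the covector has type $(1,0)$, then $V_h(x)=0$. So the claim holds in this case, and also when the component is small.

The claim is unchanged if $\omega_\varphi$ is pulled back by an element of $U^c$ fixing $x_F$. On $F$, the squared Euclidean distance from $x_F$ is a linear function plus a constant. Its downward gradient flow $k_r$ therefore lies in $U^c$, and it contracts $T_{x_F}F$. The form $k_r^*\omega_\varphi$ has a potential $\varphi\circ k_r+\psi_r$ with $d\psi_r(x)=0$. Taking $r$ large proves the claim.

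The holomorphic $1$-forms span the $Y$-directions. The spaces $\{h:V_h(x)=0\}$ have constant dimension, so compactness gives a uniform $c_0$. ∎

We next express (3.9) in terms of Lemma 3.1. For a function $q$ on $X\times[0,1]$ and a fixed time $t$, put
$$q^{(0)}(x,s)=q(x,t+s+\bar s),\qquad q^{(a)}(x,s)=q\bigl(\exp(\sqrt\varepsilon\,\bar sV_a)x,t\bigr).$$
With $\rho$ a local potential of $\omega$, set
$$\Phi^0=(\rho+\varphi)^{(0)},\qquad \Phi^a=(\rho+\varphi)^{(a)}+2\sqrt\varepsilon\operatorname{Re}\bigl(\bar s(h_a-V_a\rho)\bigr).$$
The function $h_a-V_a\rho$ is holomorphic. Let $H_a=\partial_s-y_a$ be the vector associated with $\Phi^a$. All expressions below are evaluated at $s=0$.

In case (a), put $\nu=0$ and $A=0$. In case (b), use only the index $a=0$ and put $\nu=\varepsilon N(\varphi)$.

**Lemma 3.7.** *The operator $Q(\varphi)=\ddot\varphi-|\partial\dot\varphi|_\varphi^2-\varepsilon N(\varphi)$ equals $\sum_{a\ge0}c(\Phi^a)-\nu$. It is concave and elliptic. Its linearization is $\mathcal L=L+A\nu$, where*
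$$Lq=\sum_{a\ge0}q^{(a)}_{H_a\bar H_a}+\nu\Delta_\varphi q.$$

*Proof.* We have $c(\Phi^0)=\ddot\varphi-|\partial\dot\varphi|^2_\varphi$. For $a\ge1$,
$$\Phi^a_{\bar s}=\sqrt\varepsilon(h_a+V_a\varphi),\qquad \Phi^a_{s\bar s}=\varepsilon|V_a|_\varphi^2.$$
This gives the formula for $Q$. Concavity and the formula for $\mathcal L$ follow from Lemma 3.1 and the log-convexity of (3.10).

Let $\tau\,dt+\vartheta$ be a real covector, and let $Z_\vartheta$ be the $\omega_\varphi$-dual of $\vartheta$. The symbol of $L$ is
$$|\tau-\vartheta(y_0)|^2+\varepsilon\sum_{a\ge1}|\zeta_a(Z_\vartheta)|^2+\nu|\vartheta^{1,0}|_\varphi^2.\tag{3.12}$$
It is positive definite by Lemma 3.6 in case (a), and because $\nu>0$ in case (b). ∎

**Proposition 3.8.** *Let $\varphi_0,\varphi_1\in\mathcal H$. For small $\varepsilon>0$, they are joined by a smooth solution $\varphi^\varepsilon$ of (3.9) in $\mathcal H$ with*
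$$|\varphi^\varepsilon|+|\ddot\varphi^\varepsilon|\le C,\qquad C^{-1}\varepsilon\omega\le\omega_{\varphi^\varepsilon}\le C\omega,$$
*where $C$ is independent of $\varepsilon$. As $\varepsilon\to0$, these curves converge in $C^1(X\times[0,1])$ to the weak geodesic.*

The argument adapts the subsolution method of Guan [G] and the estimates of Chen [C1] and He [H] to the operator $Q$.

*Proof.* Put
$$\underline\varphi=(1-t)\varphi_0+t\varphi_1-\lambda t(1-t),\qquad \varphi'=\underline\varphi-t(1-t).$$
Fix $\lambda$ large and then take $\varepsilon$ small, so that $Q(\underline\varphi)\ge0$ and $Q(\varphi')\ge Q(\underline\varphi)+1$. We solve
$$Q(\varphi)=r:=\sigma Q(\underline\varphi),\qquad\varphi\ge\underline\varphi,$$
with the given boundary values, by continuity from $\sigma=1$ to $\sigma=0$. At $\sigma=1$, a solution is $\underline\varphi$. All derivatives of $r$ are uniformly bounded. Constants $C$ are independent of $\sigma$ and $\varepsilon$.

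*Step 1: a barrier.* Consider a solution of the equation with $\varphi\ge\underline\varphi-\frac12$. At an interior maximum of $\varphi-t(1-t)$, we would have $\ddot\varphi\le-2$ and $\omega_\varphi\le\omega$. This gives $Q(\varphi)\le-2+C\varepsilon<0$, which is impossible. Hence $|\varphi|\le C$. Set
$$w=\varphi-\varphi'+1\ge\tfrac12,\qquad \Lambda=1+\sum_a|y_a|^2_\omega+\nu\operatorname{tr}_\varphi\omega.$$
Let $y_a'$ be the vectors associated with $\varphi'$; they are bounded. By (3.3),
$$-\mathcal Lw\ge1+\sum_a|y_a-y_a'|^2_{\varphi'}+\nu\bigl(\operatorname{tr}_\varphi\omega_{\varphi'}-n-1-Aw\bigr).$$
Wherever $\operatorname{tr}_\varphi\omega_{\varphi'}\le2(n+1+A\sup w)$, the arithmetic-geometric mean inequality gives $\nu\le C\varepsilon$. So the last term is at least $\frac12\nu\operatorname{tr}_\varphi\omega_{\varphi'}-C\varepsilon$ everywhere. For small $\varepsilon$, we obtain
$$Lw\le\mathcal Lw\le-\Lambda/C,\qquad \nu\le C\Lambda.\tag{3.13}$$

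Since $w$ is a positive strict supersolution, $\mathcal L$ satisfies the maximum principle, and its Dirichlet problem is uniquely solvable. Concavity gives
$$\mathcal L(\varphi-\underline\varphi)\le Q(\varphi)-Q(\underline\varphi)\le0,$$
so in fact $\varphi\ge\underline\varphi$. The implicit function theorem now proves openness in $\sigma$.

*Step 2: an upper bound for the metric.* Let $T=\operatorname{tr}_\omega\omega_\varphi$. The function $T^{(a)}$ is the trace of $(\Phi^a_{k\bar l})$ with respect to $\exp(\sqrt\varepsilon\,\bar sV_a)^*\omega$, where $V_0=0$. These reference metrics have bounded curvature over $X\times\mathbb C$ along $s=0$. The Chern–Lu inequality and (3.4) give
$$(\log T^{(a)})_{H_a\bar H_a}\ge T^{-1}\Delta_\omega c(\Phi^a)-C(1+|y_a|_\omega^2).$$
The sum of the $c(\Phi^a)$ is $r+\nu$. In case (b), put $\ell=\log(\omega_\varphi^n/\omega^n)$. Then
$$\Delta_\omega\nu\ge\nu\Delta_\omega\log\nu=-A\nu(T-n)-\nu\Delta_\omega\ell,$$
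while the Aubin–Yau inequality reads
$$\Delta_\varphi\log T\ge T^{-1}\Delta_\omega\ell-C\operatorname{tr}_\varphi\omega.$$
The terms containing $\ell$ cancel in $L\log T$. In both cases, $L\log T\ge-C\Lambda$ wherever $T\ge1$.

By (3.13), for large $B$ the function $\log T-Bw$ has no interior maximum at which $T\ge1$. Therefore $T\le C$. Elliptic estimates on $X$ then bound the spatial gradient of $\varphi$. The equation gives $\ddot\varphi\ge-C\varepsilon$. Together with $\varphi\ge\underline\varphi$, this bounds $\dot\varphi$ at $t=0,1$.

*Step 3: time derivatives.* In case (b), let $D$ be a real coordinate vector field of a holomorphic chart. In case (a), let $D$ be such a field on $Y$, or a fundamental field of $U$ on $F$. Differentiating the equation gives
$$|L(D\varphi)|\le C\Lambda.$$
For a fundamental field, this follows from equivariance of $Q$. For a coordinate field, $Dc(\Phi^a)=(D\Phi^a)_{H_a\bar H_a}$, and $D\Phi^a-(D\varphi)^{(a)}$ is a smooth function independent of $\varphi$. Also $D\nu=-\nu\Delta_\varphi D\varphi+O(\Lambda)$.

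On a coordinate ball $\{|z|\le1\}$ times $[0,1]$, consider
$$B(\varphi-\varphi')+B'|z|^2\pm D(\varphi-\varphi').$$
For large $B'$, these functions are nonnegative on the boundary. For $B$ larger still, they are strict supersolutions of $L$, by (3.13). They are therefore nonnegative, and they vanish at $z=0$, $t=0,1$. Their inward derivatives there give $|D\dot\varphi|\le C$.

The fields $D$ span $TX$, so the equation bounds $\ddot\varphi$ at $t=0,1$. Since $Q$ is concave and invariant under time translation, $\mathcal L\ddot\varphi\ge\ddot r\ge-C$. Comparison with a large multiple of $w$ gives $\ddot\varphi\le C$ everywhere.

*Step 4: higher regularity.* The equation now yields
$$|\partial\dot\varphi|_\varphi^2+\varepsilon\sum_{a\ge1}|\zeta_a^{1,0}|_\varphi^2+\nu\le C.$$
This implies $\omega_\varphi\ge C^{-1}\varepsilon\omega$. In case (a), use Lemma 3.6 and the Cauchy–Schwarz inequality. In case (b), use the resulting lower bound for the determinant and Step 2. For fixed $\varepsilon$, the $y_a$ are thus bounded, and (3.12) is uniformly elliptic.

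In a chart, $Q(\varphi)=r$ is a Bellman equation. Indeed, (3.3) expresses $c(\Phi^a)$ as a minimum over constant vectors. In case (b), we also have
$$-\nu=\min_{S>0}\Bigl\{S^{k\bar l}g_{k\bar l}-(n+1)\bigl(\varepsilon e^{-A\varphi}\det(\omega_{k\bar l})\det S\bigr)^{1/(n+1)}\Bigr\},$$
with the minimum attained at $S=\nu g^{-1}$. Retain only the vectors and matrices that are optimal at some point of the chart. If the chart is small, depending only on $\varepsilon$ and the bounds above, the corresponding linear operators are uniformly elliptic throughout it. The bound on $\ddot\varphi+\Delta_\omega\varphi$ gives a $C^{1,1/2}$ bound on $\varphi$ up to the boundary. So all lower-order terms are bounded in $C^{1/2}$.

We apply Safonov's form of the Evans–Krylov estimate [S]. It concerns equations $\inf_\beta(a_\beta^{kl}u_{kl}+f_\beta)=0$, with $a_\beta$ uniformly elliptic and $a_\beta,f_\beta$ uniformly bounded in a Hölder norm. Bounded solutions satisfy local $C^{2,\alpha}$ estimates for some $\alpha>0$, including up to a flat boundary with smooth Dirichlet data. Schauder theory gives all higher estimates. This proves closedness in $\sigma$, and hence existence.

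*Step 5: convergence.* The $C^{1,1/2}$ bound is independent of $\varepsilon$, so the solutions are precompact in $C^1$. The functions $\varphi^\varepsilon+C\varepsilon t^2$ are $\omega$-plurisubharmonic on $X$ times the annulus. Their Monge–Ampère masses are a fixed multiple of
$$\varepsilon\int_0^1\!\!\int_X\bigl(N(\varphi^\varepsilon)+2C\bigr)\,d\mu_{\varphi^\varepsilon}\,dt=O(\varepsilon).$$
The Monge–Ampère operator is continuous under uniform convergence. Every limit is therefore the weak geodesic. ∎

In the next two subsections, we prove that
$$\frac{d^2}{dt^2}\Psi(\varphi_t^\varepsilon)\ge-\delta_\varepsilon\quad\text{on }[0,1],\qquad\delta_\varepsilon\to0.\tag{3.14}$$

### 3.3 Arbitrary invariant Kähler forms

*Proof of (3.14) in case (a).* Write $\zeta_a=\beta_a+i\gamma_a$. The definitions give
$$Z_{\gamma_a}-jZ_{\beta_a}=V_a+\bar V_a,\qquad 2\omega_\varphi(Z_{\beta_a},Z_{\gamma_a})=|\zeta_a^{1,0}|^2_\varphi-|\zeta_a^{0,1}|_\varphi^2.$$
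Identify $\beta_a,\gamma_a$ with $p_*Z_{\beta_a},p_*Z_{\gamma_a}\in\mathfrak g$. Since the model is holomorphic, the first identity gives $\gamma_a\cdot m+\mathbf j(\beta_a\cdot m)=0$. The element $[\gamma_a,\beta_a]$ has Hamiltonian $\omega_\varphi(Z_{\beta_a},Z_{\gamma_a})\circ p^{-1}$. Proposition 2.1 and (3.2) therefore yield
$$d\Psi_\varphi(N(\varphi))=\sum_a\bigl(\|\beta_a\cdot m\|^2+\Sigma(\beta_a,\gamma_a)\bigr).\tag{3.15}$$

The cocycle $\Sigma$ vanishes on Hamiltonian fields, so it depends only on cohomology classes. The classes of the $\zeta_a$ do not depend on $\varphi$, and $p$ acts trivially on cohomology. Thus (3.15) is bounded below on all of $\mathcal H$. Equations (3.1) and (3.2) give (3.14) with $\delta_\varepsilon=C\varepsilon$. ∎

When the cocycle terms vanish, convexity along $\varphi^\varepsilon$ is exact. Uniqueness then needs no assumption on the Calabi operator.

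**Corollary 3.9.** *Let $X$ be a compact homogeneous Kähler manifold. For every holomorphic model and every invariant Kähler form, the zeros in $\mathcal K$ are exactly the $\operatorname{Aut}_0(X)$-translates of a homogeneous metric.*

*Proof.* By the Borel–Remmert theorem [BR], $X=Y\times F$ with $Y$ a torus and $F$ a flag manifold. Take $\omega_Y$ flat. The function $J_0$ has mean zero and is invariant under a transitive group, so it vanishes.

At $\varphi=0$, the fields $Z_{\beta_a}$ coming from $1$-forms are translations, so $\beta_a\cdot m=0$. Then (2.1) gives $\Sigma(\beta_a,\gamma_a)=0$. The other $\zeta_a$ are exact, so their cocycle terms vanish too. Hence (3.15) is nonnegative everywhere.

Join $0$ to another zero by $\varphi^\varepsilon$. Along this curve, $\ddot\Psi\ge\operatorname{Hess}\Psi(\dot\varphi,\dot\varphi)\ge0$, and $\dot\Psi$ vanishes at both ends. By (3.2), $Z_{d\dot\varphi}$ is holomorphic for every $t$. The horizontal lift starting at the identity therefore consists of automorphisms. Conversely, translates of zeros are zeros. ∎

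### 3.4 Local Lagrangians

Positivity turns out to force a local Lagrangian to be independent of all derivatives of the metric.

**Lemma 3.10.** *If $(f,\eta)$ is a positive local Lagrangian, then $f=f(x,g)$ depends only on the value of the metric. Its derivative $Df$ in $g$ is nonnegative on semipositive matrices. For every family of metrics and every $(1,0)$-vector $W$ on $X\times\mathbb C$,*
$$f_{W\bar W}+\eta_{k\bar l}W^k\bar W^l\ge-Df\bigl(R(W,\bar W)\bigr).\tag{3.16}$$

*Proof.* Suppose that $k\ge1$, and put $d=k+2$. In coordinates centered at $x$, regard $f$ as a function of the degree $d$ Taylor polynomial of a local potential. It is independent of pluriharmonic terms. If $\bar\partial u(x)=0$, positivity at $x$ says that
$$D^2f(u,\bar u)+Df(|\partial\bar u|^2_\varphi)\ge0.\tag{3.17}$$

Let $l,m$ be complex linear forms with $\langle l,m\rangle_{g(x)}\ne0$. For $a>b\ge1$ with $a+b=d$, take $\bar u=\lambda l^{a+1}+m^{b+1}$ near $x$. The first term of (3.17) vanishes. Since $2a>d$, the $d$-jet of $|\partial\bar u|_\varphi^2$ depends on $\lambda\in\mathbb C$ only through
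$$2(a+1)(b+1)\operatorname{Re}\bigl(\lambda\langle l,m\rangle\, l^a\bar m^b\bigr).$$
As $\lambda$ is arbitrary, $Df(l^a\bar m^b)=0$. These polynomials span bidegree $(a,b)$. The conclusion holds at every jet, so $f$ is independent of all terms of degree $d$ with unequal bidegrees.

If $d=2b$, take instead $\bar u=\lambda l^{b+1}\bar m^{b-1}+m^2$. By what we just proved, the first term of (3.17) is independent of $\lambda$. Since $b\ge2$, the second is again affine in $\lambda$, and we obtain $Df(l^b\bar m^b)=0$. Thus $f$ has order $k-1$. Induction proves the first claim.

By the chain rule, the left side of (3.16) minus its right side depends only on $x$, $g$, the $X$-component of $W$, and the matrix $W(g)$. Choose $\omega_\varphi$ with constant coefficients near $x$, and in (3.7) take
$$u=a_k\bar z^k+b_{k\bar l}z^k\bar z^l+\tfrac12\lambda\bar m^2.$$
With $W=H$, the coefficients $a_k$ and $b_{k\bar l}$ realize arbitrary values of these data, while
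$$R(H,\bar H)_{k\bar l}=-|\lambda|^2|m|_g^2\,m_k\bar m_l.$$
Taking $\lambda=0$ proves (3.16). Letting $|\lambda|\to\infty$ proves $Df\ge0$. ∎

*Proof of (3.14) in case (b).* Consider any curve, at a time when $\nu=\ddot\varphi-|\partial\dot\varphi|^2_\varphi$ is nonnegative. In (3.6), apply (3.16) to $H$ and to a unitary frame of $X$. With (3.4), this gives
$$\ddot\Psi\ge\int_X\Bigl[Df\bigl(i\partial\bar\partial\nu-\nu\operatorname{Ric}\omega_\varphi\bigr)-\underline\eta\,\nu\Bigr]d\mu_\varphi.$$
In particular, $\operatorname{Hess}\Psi\ge0$.

Along $\varphi^\varepsilon$, equation (3.10) gives
$$\operatorname{Ric}\omega_\varphi=i\partial\bar\partial\log\nu+\operatorname{Ric}\omega+A(\omega_\varphi-\omega)\le i\partial\bar\partial\log\nu+A\omega_\varphi.$$
Since $i\partial\bar\partial\nu\ge\nu\,i\partial\bar\partial\log\nu$ and $Df\ge0$, we conclude that
$$\ddot\Psi\ge-\int_X\bigl(A\,Df(g)+\underline\eta\bigr)\nu\,d\mu_\varphi,\qquad\int_X\nu\,d\mu_\varphi\le C\varepsilon.$$

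It remains to bound $Df(g)$. Applying (3.16) to the family $e^{s+\bar s}g$ and $W=\partial_s$ shows that $\lambda\mapsto f(x,e^\lambda g)$ is convex. Convexity, monotonicity and Proposition 3.8 give
$$Df(g)\le f(x,eg)-f(x,g)\le f(x,eC\omega)-f(x,C^{-1}\varepsilon\omega)\le C'(1+|\log\varepsilon|).$$
Thus (3.14) holds with $\delta_\varepsilon=C\varepsilon(1+|\log\varepsilon|)$. ∎

### 3.5 Stability and uniqueness

*Proof of Theorem 3.5.* (1) Integrating (3.14) gives
$$\Psi(\varphi_1)\ge\Psi(\varphi_0)+d\Psi_{\varphi_0}(\dot\varphi_0^\varepsilon)-\delta_\varepsilon/2.$$
Let $\varepsilon\to0$ and use Proposition 3.8.

(2) For $\varphi\in\mathcal E^1$, let $\bar\Psi(\varphi)$ be the infimum of $\liminf\Psi(\psi_k)$ over all sequences in $\mathcal H$ converging to $\varphi$. This function is lower semicontinuous. By (1),
$$\Psi(\psi)\ge\Psi(\varphi)-\|J_\varphi\|_\infty\,d_1(\varphi,\psi)\qquad\text{on }\mathcal H.$$
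Hence $\bar\Psi>-\infty$, and $\bar\Psi=\Psi$ on $\mathcal H$. For smooth endpoints, (3.14) and Proposition 3.8 give
$$\bar\Psi(\varphi_t)\le(1-t)\bar\Psi(\varphi_0)+t\bar\Psi(\varphi_1)$$
along the weak geodesic. For general endpoints, use sequences realizing $\bar\Psi$ and the continuity of geodesics in their endpoints. Applying this to subsegments proves convexity.

(3) Fix $\varphi\in\mathcal H$, and add a constant to the ray so that $\psi_0>\varphi$. Let $\gamma^T$ be the weak geodesic on $[0,T]$ from $\varphi$ to $\psi_T$. For $T'>T$, comparison gives $\gamma^{T'}_T\le\psi_T$, and hence $\gamma^{T'}\le\gamma^T$ on $[0,T]$. The initial velocities therefore decrease to a function $v^\varphi$. It is bounded by (3.8), because $\sup|\dot\psi_t|$ is constant. By (1), (3.8) and the triangle inequality for $d_p$,
$$d\Psi_\varphi(v^\varphi)\le\lim_{T\to\infty}\frac{\Psi(\psi_T)}T,\tag{3.18}$$
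$$\int v^\varphi d\mu_\varphi=\int\dot\psi_0\,d\mu_{\psi_0},\qquad\|v^\varphi\|_{L^p(\mu_\varphi)}=\|\dot\psi_0\|_{L^p(\mu_{\psi_0})}.\tag{3.19}$$
Hölder's inequality proves the claim.

(4) We first produce elements of the weak kernel at any zero $\varphi_0$. Let $v^\varphi$ be either $v(\varphi,\varphi_1)$ for another zero $\varphi_1$, or the function constructed in (3) for a ray of nonpositive slope. By (1) or (3.18),
$$d\Psi_\varphi(v^\varphi)\le0\qquad\text{for all }\varphi\text{ near }\varphi_0.$$

Put $v_s=v^{\varphi_0+su}$, for smooth real $u$ and small real $s$. These functions are uniformly bounded. Each is an infimum of difference quotients of weak geodesics, and these quotients are continuous in $s$ by comparison. Hence $\limsup_{s\to0}v_s\le v_0$ pointwise. The integrals of $v_s$ converge to that of $v_0$, by (3.8) or (3.19). It follows that $v_s\to v_0$ in $L^1$, and so
$$0\ge d\Psi_{\varphi_0+su}(v_s)=s\int v_0\,\mathcal Cu\,d\mu_{\varphi_0}+o(s).$$
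Both signs of $s$ are allowed. Thus $v_0$ lies in the weak kernel.

If $\varphi_0$ is regular and $\mathfrak k=0$, then $v_0$ is constant. By (3.19) with $p=2$, so is $\dot\psi_0$. This proves stability.

For uniqueness, we minimize over the automorphism orbit, as in [BM, BB]. Given a zero $\varphi_1$, consider Aubin's functional
$$\mathcal A_{\varphi_1}(\varphi)=\int(\varphi-\varphi_1)\,d\mu_{\varphi_1}-E(\varphi)+E(\varphi_1).$$
It is nonnegative, and it vanishes only if $\omega_\varphi=\omega_{\varphi_1}$. By polar decomposition, every metric in the $K^c$-orbit of $\omega_{\varphi_0}$ has a potential
$$\varphi^u=\varphi_0+\int_0^1u\circ\exp\bigl(-\tfrac t2jZ_{du}\bigr)\,dt,$$
where $u$ is a mean-zero Hamiltonian of an element of $\mathfrak k$. We have $E(\varphi^u)=E(\varphi_0)$. A maximum point of $u$ is fixed by the flow, so $\sup\varphi^u\ge\max u-C$. The standard bound $\int\varphi\,d\mu_{\varphi_1}\ge\sup\varphi-C$ now gives $\mathcal A_{\varphi_1}(\varphi^u)\ge\max u-C$. Since $u$ ranges over a finite-dimensional space, the minimum on the orbit is attained.

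Replace $\varphi_0$ by a minimizer. It is a regular zero relative to a conjugate of $\mathfrak k$, with the same group $K^c$. So $v=v(\varphi_0,\varphi_1)$, which lies in the weak kernel, is tangent to the orbit. By (3.8),
$$0=d\mathcal A_{\varphi_1}(v)=\int v\,d\mu_{\varphi_1}-\int v\,d\mu_{\varphi_0}\le-\mathcal A_{\varphi_1}(\varphi_0).$$
Hence $\omega_{\varphi_0}=\omega_{\varphi_1}$. ∎

**Remark 3.11.** In case (a), minimality of zeros follows directly from (3.14). It therefore holds for momentum maps with values in any dual of $\mathfrak g$, including distributions.

## 4 Orbifolds

Let $X$ be an elliptic curve with $\omega=i\,dz\wedge d\bar z$ of area one, and let $\iota(z)=-z$. Let $\mathcal P^\iota$ be the identity component of the group of diffeomorphisms commuting with $\iota$. The connection $\theta$ restricts to a flat Cartan connection on $\mathcal P^\iota$. Its base is the convex set $\mathcal K^\iota$ of invariant Kähler forms, that is, of Kähler forms on the orbifold $X/\iota$. Here $\mathfrak g=\mathfrak m$ consists of the Hamiltonian fields of even functions.

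There are no nonzero invariant holomorphic vector fields. Thus the identity map of $M=\mathcal P^\iota$, with $\mathbf jZ=-jZ$, satisfies both conditions of Definition 3.2.

**Theorem 4.1.** *There is an invariant Kähler form on $\mathcal P^\iota$, with an equivariant distribution-valued momentum map, that has two zeros with different values of the Kempf–Ness function. At both zeros, the Calabi operator is elliptic and its kernel consists of the constants.*

By Remark 3.11, this cannot happen on the elliptic curve itself. The construction uses the second derivatives of the potential at a fixed point of $\iota$. These are the quantities with which Lempert and Vivas [LV] obstruct smooth geodesics.

*Proof.* For a smooth function $\Psi$ on $\mathcal K^\iota$, pulled back to $\mathcal P^\iota$, put
$$\Omega=-d(d\Psi\circ\mathbf j),\qquad\kappa(J(m),\xi)=-d\Psi(\mathbf j(\xi\cdot m)).$$
The structure $\mathbf j$ is integrable: up to sign, inversion identifies it with the complex structure on the space of equivariant maps into $X$. So $\Omega$ is an invariant closed $(1,1)$-form. The map $J$ is an equivariant momentum map for it, with Kempf–Ness function $\Psi$.

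Let $u=u_1+iu_2$ be even and $Z=Z_{du_2}-jZ_{du_1}$. Every tangent vector has this form. Formulas (2.1) and (3.2) give
$$\Omega(Z,\mathbf jZ)=4\,\partial_s\partial_{\bar s}\big|_{0}\Psi(\varphi_s),$$
with $\varphi_s$ as in (3.7). Call $\Psi$ *plurisubharmonic* if this quantity is nonnegative, and *strictly* so if it is positive for nonconstant $u$. We construct a strictly plurisubharmonic $\Psi$ with two different critical values.

Put $a=1+\varphi_{z\bar z}(0)>0$ and $b=\varphi_{zz}(0)$. Write $(e_1,e_2,e_3)=(u_{zz},u_{z\bar z},u_{\bar z\bar z})(0)$. Since $du(0)=0$, along (3.7) we have at $s=0$
$$a_s=e_2,\quad a_{s\bar s}=\frac{|e_2|^2+|e_3|^2}a,\quad b_s=e_1,\quad b_{\bar s}=\bar e_3,\quad b_{s\bar s}=\frac{2e_2\bar e_3}a.$$
Choose a smooth compactly supported function $\varrho\ge0$ on $\mathbb R$ with $\varrho(0)=1$. Set
$$h(b)=B\Bigl(\sqrt{1+(\operatorname{Im}b)^2}-1\Bigr)+\varrho(\operatorname{Im}b)\cos(\operatorname{Re}b).$$
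For large $B$, there is a constant $C$ with $2|h_b|\le C$ and $|h_{bb}|^2\le2Ch_{b\bar b}$. Then $\Gamma=h(b)+C(a+a^2)$ is plurisubharmonic, because
$$\Gamma_{s\bar s}\ge h_{b\bar b}|e_1|^2-2|h_{bb}||e_1||e_3|+2C|e_3|^2+(C-2|h_b|)a_{s\bar s}\ge0.$$
Moreover, $\Gamma>0$ on the hyperplane $\{\operatorname{Re}b=0\}$.

Every pair $(a,b)$ with $a>0$ is realized by an even Kähler potential. To see this, take an even strictly $\omega$-subharmonic function that is smooth away from $0$ and equals $\delta\log|z|^2$ near $0$. On a small disc, replace it by its regularized maximum with $(a-1)|z|^2+\operatorname{Re}(bz^2)-C'$, for large $C'$. In particular, there are potentials $\varphi_\pm$ with $b=\pm\pi$ and $\Gamma(\varphi_\pm)<-\frac12$.

The functionals $\mathcal A_\pm=\mathcal A_{\varphi_\pm}$ are strictly plurisubharmonic, since their Levi forms are $\int|\bar\partial u|^2_\varphi\,d\mu_{\varphi_\pm}$. Their difference is $\int\varphi\,(d\mu_{\varphi_+}-d\mu_{\varphi_-})$ plus a constant. It is therefore bounded, say $|\mathcal A_+-\mathcal A_-|\le B'$.

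Choose a smooth convex nondecreasing function $\Theta$ that vanishes on $(-\infty,-\frac12]$ and satisfies $\Theta(0)\ge2B'+4$. Let $\widetilde\max$ be a regularized maximum that agrees with the maximum when its arguments differ by at least one. Define
$$\Psi=\begin{cases}\mathcal A_++\Theta(\Gamma),&\operatorname{Re}b\ge0,\\[2pt] \widetilde\max\bigl(\mathcal A_++\Theta(\Gamma),\ \mathcal A_-+B'+2\bigr),&\operatorname{Re}b\le0.\end{cases}$$
The two expressions agree on the open set $\{\Gamma>0\}$, which contains the separating hyperplane. Hence $\Psi$ is smooth and strictly plurisubharmonic.

Near $\varphi_+$, it equals $\mathcal A_+$. Near $\varphi_-$, it equals $\mathcal A_-+B'+2$. So both potentials are zeros, with Calabi operators $-\Delta_{\varphi_\pm}$, and
$$\Psi(\varphi_+)=0<B'+2=\Psi(\varphi_-).\qquad∎$$
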